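\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On Reidemeister moves for links in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Cattabriga, Manfredi and Mulazzani that seven moves on disk diagrams generate the equivalence of links in a lens space $L(p,q)$. No classification of the singularities of an isotopy is needed. We change one short arc at a time and record its passages through the boundary of the fundamental ball as a word in one letter. The two moves that alter the number of endpoints of a diagram then become free cancellation and the relation $a=a^{1-p}$.

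\medskip\noindent
{\it Mathematics Subject Classification 2020:} Primary 57K10; Secondary 57K30.
\end{abstract}

\section{Introduction}

Reidemeister's theorem \cite{Re} turns the isotopy of links in the $3$-sphere into a calculus of plane diagrams. Drobotukhina \cite{Dr} found such a calculus for the projective space, seen as a ball with identifications on its boundary. Cattabriga, Manfredi and Mulazzani \cite[Theorem 1]{CMM} extended it to all lens spaces, with seven moves $R_1,\dots,R_7$ (see also \cite{MM}).

Their proof appeals to general position theory for isotopies and lists the $p+5$ singular configurations that can occur. It reads a move from each of them, and then removes $p-2$ superfluous moves by a further argument on diagrams. Similar case analyses prove the Reidemeister theorems for diagrams on spines due to Brand, Burton, Dancso, He, Jackson and Licata \cite{BB} and to Petronio \cite{Pe}.

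In this paper we prove the theorem of \cite{CMM} without such a list. Near any link, however degenerate its position, two links differ by finitely many changes, each confined to a short arc. In suitable coordinates this arc is the graph of a plane path, and the boundary of the ball is a star of $p$ rays. So we only have to compare paths in a plane cut into $p$ convex sectors. We assume the classical Reidemeister theorem for tangles, which accounts for $R_1$, $R_2$ and $R_3$, and general position for a single link, which is already needed to define a diagram. No result about links in lens spaces is used.

Two of the devices are old. Cutting an isotopy into small pieces goes back to \cite{Re} and \cite{HZ}, and is also done in \cite{BB}. Dragging endpoints in a collar is standard in braid theory, and is applied to disk diagrams in \cite{Ma}.

Section 2 recalls the diagrams and introduces the coordinates. Section 3 describes the moves and proves the theorem.

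\section{Diagrams}

Links are smooth, and they are \emph{equivalent} when they are ambient isotopic. Closeness is meant in the $C^1$ sense, and corners that arise from joining arcs are tacitly rounded.

Fix coprime integers $0<q<p$ and put $\alpha=2\pi q/p$. The lens space $L(p,q)$ is obtained from the unit ball $B^3$ by gluing the upper hemisphere to the lower one, through the rotation by $\alpha$ about the polar axis followed by the reflection in the equatorial disk $D$. We call the image $W$ of $\partial B^3$ the \emph{wall}. It contains the image $C$ of the equator and the common image $P$ of the poles $N$ and $S$.

Project $B^3\smallsetminus\{N,S\}$ to $D$ along the circles through the poles. Together with the height $h(x)=\log(|x-S|/|x-N|)$, this identifies $B^3\smallsetminus\{N,S\}$ with $D\times\R$, and the gluing becomes
$$(e^{i\theta},h)\sim(e^{i(\theta+\alpha)},-h),\qquad h\geq0 .$$

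A link is \emph{transverse} if it misses $P$ and $C$ and is transverse to the rest of the wall. Cutting it along the wall gives a \emph{paired tangle}. By this we mean a tangle in $D\times\R$, transverse to the boundary, whose endpoints come in pairs of \emph{partners}
$$+j=(e^{i\theta_j},h_j),\qquad -j=(e^{i(\theta_j+\alpha)},-h_j),\qquad h_j>0 .$$
A tangle is \emph{regular} if its projection to $D$ is an immersion whose only multiple points are transverse double points in the interior. Transversality and regularity are open conditions, and both can be achieved by an arbitrarily small isotopy.

The \emph{diagram} of a regular paired tangle is its projection, with the over and under strands and the signs of the endpoints recorded. It determines the link up to equivalence, because the height functions compatible with it form a convex set. A \emph{diagram isotopy} is a deformation through diagrams; thus partners move together and endpoints never meet.

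We use the classical theorem in the following form.

\begin{prop}[{\cite{Re}; see \cite[Chapter X]{Ka}}]\label{classical}
If two regular tangles in $D\times\R$ are isotopic with fixed endpoints, then their diagrams are related by the three Reidemeister moves and by plane isotopies fixing the endpoints.
\end{prop}

Near the wall, other coordinates are more convenient. As a smooth manifold, $L(p,q)$ is the quotient of $S^3\subset\mathbb C^2$ by $(z,w)\mapsto(e^{i\alpha}z,e^{-2\pi i/p}w)$. The ball is the fundamental domain $|\arg w|\leq\pi/p$, with longitude $\theta=\arg z$ and upper hemisphere $\arg w=\pi/p$.\footnote{Explicitly, put $(z,u)=(2x_1+2ix_2,\ 1-|x|^2+2ix_3)/(1+|x|^2)$ and $w=|u|\,e^{(2i/p)\arg u}$. This is a diffeomorphism away from the equator.}

A \emph{box} is a set $J\times\Delta$ in the coordinates $(\theta,w)$, where $J$ is a closed interval shorter than $2\pi/p$ and $\Delta$ is an open round disk with closure in $\{|w|<1\}$. Boxes embed in $L(p,q)\smallsetminus\{P\}$, and each point of $W\smallsetminus\{P\}$ is interior to one. Let $Y$ be the union of the $p$ rays $\arg w=(2k+1)\pi/p$ issuing from $0$. It cuts the plane into the convex sectors $\Sigma_k=\{|\arg w-2\pi k/p|\leq\pi/p\}$, for $k\in\mathbb Z_p$. In a box, the wall is given by $w\in Y$ and the circle $C$ by $w=0$. Applying the deck transformation $k$ times gives the following rule.

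\begin{itemize}
\item[$(\ast)$] A point $(\theta,w)$ with $w\in\Sigma_k$ projects to a point of $D$ with angle $\theta+k\alpha$, which is near $\partial D$ when $w$ is near $Y$. The counterclockwise side of $\Sigma_k$ gives positive endpoints, and the clockwise side gives negative ones.
\end{itemize}

\section{Generalized Reidemeister moves}

We describe in words the moves drawn in \cite{CMM}. Each may be performed in either direction, inside small disks or half-disks that contain no other part of the diagram. A \emph{cap} is a short arc without crossings that joins two adjacent endpoints.

\begin{description}
\item[$R_1,R_2,R_3$:] the classical moves.
\item[$R_4$:] a strand is pushed through $\partial D$. It acquires two adjacent endpoints of the same sign, and a cap joins their partners.
\item[$R_5$:] a crossing next to two adjacent endpoints of the same sign is pushed through $\partial D$. It reappears next to their partners, with over and under exchanged.
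\item[$R_6$:] two adjacent endpoints of opposite signs slide past each other. This creates a crossing where the strand with the positive endpoint is over.
\item[$R_7$:] a positive endpoint at angle $\theta$ and its partner at $\theta+\alpha$ exchange signs, and a cap with endpoints of opposite signs is added near each of the angles $\theta+2\alpha,\dots,\theta+(p-1)\alpha$. Thus one pair of partners becomes $p-1$ pairs.
\end{description}

For $p=2$ the signs are disregarded, as in \cite{Dr} and \cite{CMM}. Then $R_7$ does nothing, and $R_6$ is the same move as $R_5$.

\begin{teo}\label{main}
For $p>2$, two diagrams represent equivalent links in $L(p,q)$ if and only if they are related by finitely many diagram isotopies and moves $R_1,\dots,R_7$. For $p=2$ the same holds with $R_1,\dots,R_5$.
\end{teo}

By the \emph{class} of a diagram we mean its class modulo these moves and diagram isotopies. We first treat isotopies that remain transverse to the wall.

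\begin{lem}\label{braid}
If two regular paired tangles are isotopic through paired tangles, then their diagrams have the same class.
\end{lem}

\begin{proof}
Let $T_s$, $0\leq s\leq1$, be the isotopy, and let $c(s)$ be the set of endpoints of $T_s$. Write $T_0\cdot c$ for the tangle obtained by shrinking $T_0$ horizontally into $\frac12D\times\R$ and drawing the braid $c$ in the remaining collar, with the radius as time. The tangles $T_s\cdot c|_{[s,1]}$ form an isotopy with fixed endpoints from $T_0\cdot c$ to a copy of $T_1$ prolonged by radial segments.

A small deformation of $c$ with fixed ends changes $T_0\cdot c$ only by another isotopy with fixed endpoints. So we may take $c$ to be a polygonal path in the coordinates $(\theta_j,h_j)$ that crosses the hyperplanes
$$\theta_i-\theta_j\equiv0,\ \pm\alpha\pmod{2\pi},\qquad i<j,$$
transversally and one at a time. Then $T_0\cdot c$ is regular, and by Proposition~\ref{classical} its diagram has the same class as that of $T_1$.

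Now start from the diagram of $T_0$ and let the braid grow. This is a diagram isotopy except when $c$ crosses a hyperplane. If $p>2$ and $\theta_i-\theta_j\equiv\pm\alpha$, a positive endpoint passes over a negative one, while their partners stay apart because $2\alpha\not\equiv0$. This is $R_6$. Otherwise two endpoints pass each other and so do their partners. The gluing reverses heights, so over and under are exchanged between the two new crossings. This is $R_2$ followed by $R_5$.
\end{proof}

Hence every transverse link $L$ has a well defined class $[L]$, that of the diagram of any small regular perturbation of $L$. It is unchanged by isotopies through transverse links. Next we change a single arc.

\begin{lem}\label{word}
Let $L$ and $L'$ be transverse links that meet a box $J\times\Delta$ in the graphs of paths $\gamma,\gamma':J\to\Delta$, and coincide outside a compact subset of its interior. Then $[L]=[L']$.
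\end{lem}

\begin{proof}
Shrink $J$ slightly so that the ends of $\gamma$ are off $Y$, and consider all paths $J\to\Delta$ that agree with $\gamma$ near $\partial J$. A graph cannot meet itself, so each of them gives a link when substituted for $\gamma$. This link is transverse exactly when the path misses $0$ and is transverse to the rays. Such a path spells a word: write $a$ for each counterclockwise crossing of a ray and $a^{-1}$ for each clockwise one.

Two paths with the same word can be reparametrized to cross the rays at the same times. Since the sectors are convex, linear interpolation between them is then an isotopy through transverse links. So the class depends only on the word.

The exponent sums of the words of $\gamma$ and $\gamma'$ differ by $p$ times the winding number about $0$ of the loop that these paths form. If $0\notin\Delta$, the two words therefore reduce to the same word by cancellations. If $0\in\Delta$, they are related by cancellations, substitutions $a\to a^{1-p}$ and the inverse operations. In both cases all the intermediate words are spelled by paths in $\Delta$. So it suffices to compare words $uxv$ and $uyv$, where
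$$(x,y)=(1,\ a^{\pm1}a^{\mp1}),\qquad\text{or}\qquad (x,y)=(a,\ a^{1-p})\ \text{ and }\ 0\in\Delta .$$

The part of $L$ outside the interior of the box has a compact projection, which meets $\partial D$ in finitely many points. So, for some closed interval $I\subset\operatorname{int}J$ and some $\varepsilon>0$, this projection misses the $p$ disjoint rectangles
$$Q_k=\{re^{i\theta}\mid 1-\varepsilon\leq r\leq1,\ \theta\in I+k\alpha\}.$$
Choose two paths that agree outside $I$, spelling $u$ before it and $v$ after it, and that spell $x$ and $y$ respectively on $I$. On $I$, let them run close to the relevant ray in the first case and close to $0$ in the second, so that these parts project into the rectangles. By $(\ast)$, the angle of a projected point determines its parameter in $J$. Hence neither graph has a double point in projection, and their parts outside $I$ miss the rectangles. A small perturbation of the common part makes both tangles regular.

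The two diagrams agree outside the rectangles, and $(\ast)$ tells us what lies inside. In the first case, $x$ gives a single strand. The word $y$ interrupts it at two endpoints of the same sign and joins their partners by a cap. This is $R_4$. In the second case, say that $x$ leads from $\Sigma_k$ to $\Sigma_{k+1}$. It gives a positive endpoint in $Q_k$ and a negative one in $Q_{k+1}$. The word $y$ goes the other way round. It gives a negative endpoint in $Q_k$, a positive one in $Q_{k+1}$, and a cap with opposite signs in each remaining rectangle. This is $R_7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each move comes from an isotopy. This is classical for $R_1$, $R_2$ and $R_3$. For the others, no further strand lies above or below the half-disks involved. So we can push a strand or a crossing through the wall ($R_4$, $R_5$), slide an endpoint over a lower one ($R_6$), or bring a strand close to $C$ and sweep it across a meridian disk of $C$ ($R_7$).

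Conversely, let $L_s$ be an isotopy between links $L_0$ and $L_1$ having the given diagrams. Its track is two-dimensional, so it misses points arbitrarily close to $P$. Moving one of these points to $P$ by a diffeomorphism supported near $P$, we may assume that every $L_s$ misses $P$. It is now enough to prove the following claim.

\begin{quote}
\emph{Every link $K$ that misses $P$, transverse or not, has a neighborhood in which all transverse links have the same class.}
\end{quote}

\noindent Indeed, transverse links are dense, so the class then extends to a locally constant function on all links missing $P$. This function is constant along $L_s$.

We first show that each $x\in K$ has an open neighborhood $O$ such that any two transverse links which are close enough to $K$ and coincide outside $O$ have the same class. Fix a tubular neighborhood of $K$, and regard links close to $K$ as small sections of its normal bundle.

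If $x\notin W$, take $O$ with closure disjoint from $W$. Linear interpolation between the two sections moves nothing near the wall, so it preserves the class.

If $x\in W$, we may assume that $d\theta\neq0$ on the tangent line to $K$ at $x$. Otherwise apply a shear $(\theta,w)\mapsto(\theta+s\varphi(\theta,w),w)$, $0\leq s\leq1$, where $\varphi$ is small, is supported near $x$, and has $d\varphi\neq0$ on that line. This isotopy preserves $W$, $C$ and $P$, so it changes no class. Now $K$ meets a suitable small box around $x$ in the graph of a path, and so does every link close to $K$. By Lemma~\ref{word}, any $O$ with closure in the interior of this box will do.

Cover $K$ by finitely many such sets $O_1,\dots,O_m$, and choose a subordinate partition of unity $\chi_1,\dots,\chi_m$ on $K$. Given transverse links $\sigma$ and $\sigma'$, viewed as sections, put
$$\sigma_j=\sigma+(\chi_1+\dots+\chi_j)(\sigma'-\sigma),\qquad j=0,\dots,m .$$
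If $\sigma$ and $\sigma'$ are close enough to $K$, then all the $\sigma_j$ are close to $K$, and $\sigma_{j-1}$ coincides with $\sigma_j$ outside a compact subset of $O_j$. One arbitrarily small ambient isotopy, applied to all the $\sigma_j$ at once, makes them transverse. It preserves these properties and the classes of $\sigma$ and $\sigma'$. Therefore $[\sigma]=[\sigma_0]=[\sigma_1]=\dots=[\sigma_m]=[\sigma']$, which proves the claim.
\end{proof}

\begin{oss}
The order of the two endpoints on the caps of $R_7$ is immaterial. Different choices give isotopic paired tangles, and the proof of Lemma~\ref{braid} does not use $R_7$.
\end{oss}

\begin{oss}
In the notation of Lemma~\ref{word}, the auxiliary move $R_{7,k}$ of \cite{CMM} replaces $a^k$ by $a^{k-p}$. Its decomposition in that paper is the diagrammatic form of the identity $a^k=a^{1-p}a^{k-1}=a^{k-p}$.
\end{oss}

\end{document}
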